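\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{con}[thm]{Construction}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\labelenumii}{(\alph{enumii})}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cube}[1]{\square^{#1}}
\newcommand{\sse}{\stackrel{s}{\sim}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathbb E}

\title{The stable classification of chunks of cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

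\begin{abstract}
Beckert and Groth proved that every chunk of an $n$-cube is strongly stably equivalent to its mirror image. We determine exactly which pairs of chunks, in cubes of arbitrary dimensions, are strongly stably equivalent. Apart from mirror pairs and discrete chunks of equal size there is one further family: the lower and upper halves of the $(2m+1)$-cube are equivalent to the $2m$-cube. The same list classifies chunks up to derived equivalence over a field.

The equivalences come from a single exchange theorem. We also show that a simplicial complex on $n$ vertices is equivalent to the $(n-1)$-cube precisely when it is Alexander self-dual, we determine all fractionally Calabi--Yau chunks, and we show that mirror symmetry can fail for non-consecutive cardinalities.
\end{abstract}

\maketitle
\tableofcontents

\section{Motivation via the trivalent source}

Two small categories $A$ and $B$ are \emph{strongly stably equivalent}, written $A\sse B$, if there are equivalences $\D^A\simeq\D^B$ for all stable derivators $\D$, pseudo-naturally in exact morphisms \cite[Def.~5.1]{GS}. Such shapes have the same derived representation theory over every ring, scheme, or ring spectrum.

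Let $\cube n$ be the power set of $V=\{1,\ldots,n\}$. For $0\le k\le l\le n$ the \emph{chunk} $\cube n_{k\le l}$ consists of the subsets $x$ with $k\le|x|\le l$. The main theorem of Beckert and Groth \cite[\S10]{BG} is the mirror symmetry
\begin{equation}\label{eq:mirror}
\cube n_{k\le l}\sse\cube n_{n-l\le n-k}.
\end{equation}
This does not account for all equivalences between chunks. By a theorem of Groth and \v S\v tov\'\i\v cek \cite[Thm.~9.2]{GS}, the trivalent source $\cube3_{\le1}$ is strongly stably equivalent to the square $\cube2$. Over a field this is the derived equivalence between $D_4$ and $A_2\otimes A_2$, which might be taken for an accident of Dynkin theory.

There is, however, a cubical reason for it. Consider the square as a face of $\cube3$. Exchanging its element $\{1,2\}$ for the complement $\{3\}$ produces the trivalent source. In \eqref{eq:mirror}, on the other hand, \emph{every} element is exchanged for its complement. This suggests looking for a general exchange principle, and asking whether it explains all equivalences between chunks.

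\section{Introduction}

Our main result answers this question completely. Call two finite posets \emph{derived equivalent over a field $\Bbbk$} if the bounded derived categories of their incidence algebras are equivalent as $\Bbbk$-linear triangulated categories.

\begin{thm}[\textbf{Classification of chunks}]\label{thm:main}
The following are equivalent for chunks $P=\cube n_{k\le l}$ and $P'=\cube{n'}_{k'\le l'}$.
\begin{enumerate}
\item $P$ and $P'$ are strongly stably equivalent.
\item $P$ and $P'$ are derived equivalent over some field.
\item One of the following holds:
\begin{enumerate}
\item $n'=n$, and $(k',l')$ is $(k,l)$ or $(n-l,n-k)$;
\item $P$ and $P'$ are discrete and have the same cardinality;
\item for some $m\ge1$, both belong to $\{\cube{2m},\ \cube{2m+1}_{\le m},\ \cube{2m+1}_{\ge m+1}\}$.
\end{enumerate}
\end{enumerate}
\end{thm}

In the first part of the paper (\S\S\ref{sec:supports}--\ref{sec:exchange}) we construct the equivalences. Cases (a) and (c) are both instances of the exchange theorem (Theorem~\ref{thm:exchange}). In the second part (\S\S\ref{sec:traces}--\ref{sec:class}) we separate all other pairs by the traces of the first two powers of the Serre functor. These traces also show that a simplicial complex $K\subseteq\cube n$ satisfies $K\sse\cube{n-1}$ if and only if it is Alexander self-dual (Theorem~\ref{thm:selfdual}).

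Two complements follow. In \cite[\S11]{BG} the fractional Calabi--Yau property is observed for $\cube n$, $\cube2_{\le1}$, and $\cube3_{\le1}$, and refuted for $\cube3_{1\le2}$. Theorem~\ref{thm:CY} decides it for every chunk. Finally, mirror symmetry holds for all convex subposets of cubes, but Theorem~\ref{thm:counter} shows that it fails for some unions of levels.

Let us locate these results in the literature. The implication from (a) to (i) is the theorem of Beckert and Groth, and the case $m=1$ of (c) is that of Groth and \v S\v tov\'\i\v cek. To our knowledge the cases $m\ge2$ and the completeness of the list are new. Equivalences between a face poset and its opposite are a form of Verdier duality, due to Curry \cite{Cur} over fields and to Aoki \cite{Aok} over spectra; Corollary~\ref{cor:convex} is a close relative of these. For other constructions of equivalences see \cite{Lad,DJW}, and for the corresponding classification of acyclic quivers see \cite{San}. Our exchange is a coherent version of a mutation in the sense of Bondal \cite{Bon}. The invariance of the cardinality and of the Betti numbers of a poset, which is what the first trace records, is in Ladkani's paper \cite{Lad}.

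We use the following conventions and known facts.

\begin{itemize}
\item Derivator notation is as in \cite{BG}, and $\D$ is always a stable derivator. Subposets are full. A subposet is \emph{convex} if it contains the interval between any two of its elements.
\item We write $x^\vee=V\setminus x$ and $U^\vee=\{x^\vee\mid x\in U\}\cong U^{\mathrm{op}}$. A sieve $K\subseteq\cube n$ is a simplicial complex, with the empty face included. Its \emph{Alexander dual} is the sieve $K^*=\cube n\setminus K^\vee$. For example, $(\cube n_{\le l})^*=\cube n_{\le n-l-1}$.
\item Kan extensions along fully faithful functors are fully faithful. Right Kan extensions along sieves and left Kan extensions along cosieves are extensions by zero \cite{Gro13}. Exact morphisms of stable derivators preserve Kan extensions between finite posets \cite[\S9]{Gro18}.
\item Let $c=\mathsf{cof}^{\underline1}$ be the autoequivalence of $\D^{\cube n}$ which forms cofibers in all $n$ directions. By \cite[\S\S8--9]{BG} and duality, $c^3\cong\Sigma^n$ and
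\begin{equation}\label{eq:c}
(cX)_{x^\vee}\cong\mathsf{tcof}(X|_{[x,V]}),\qquad
(c^{-1}X)_{x^\vee}\cong\mathsf{tfib}(X|_{[\emptyset,x]}).
\end{equation}
Moreover, for a cube it is equivalent to be cartesian, to be cocartesian, to have zero total fiber, and to have zero total cofiber. For a $0$-cube all four conditions mean that it is zero.
\item We fix a field $\Bbbk$. Gradings are homological, and $\Bbbk[e]$ is a line in degree $e$.
\end{itemize}

\section{Supports and Kan extensions in $n$-cubes}\label{sec:supports}

In this section we attach three classes of $n$-cubes to any subposet of $\cube n$ and show that $c$ permutes them cyclically. For chunks this is in \cite[\S10]{BG}; compare also Yanagawa's work on squarefree modules \cite{Yan}.

\begin{notn}
Let $u\colon U\to\cube n$ be a subposet. Inside $\D^{\cube n}$ we write $\cL(U)$ and $\cR(U)$ for the essential images of $u_!$ and $u_*$, and $\cZ(U)$ for the cubes vanishing outside $U$.
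\end{notn}

Restriction identifies both $\cL(U)$ and $\cR(U)$ with $\D^U$. The same holds for $\cZ(U)$ if $U$ is convex, because $U$ is then a cosieve in the sieve it generates.

\begin{lem}\label{lem:latch}
Let $u\colon U\to P$ be a subposet of a finite poset. Then $X\in\D^P$ is in the essential image of $u_!$ if and only if $\operatorname{colim}_{P_{<p}}X\to X_p$ is invertible for all $p\notin U$.
\end{lem}
\begin{proof}
If $X$ is in the image and $p\notin U$, then $X$ is left Kan extended from $P\setminus\{p\}$, and the pointwise formula gives the condition at $p$. Conversely, assume the condition. The counit $u_!u^*X\to X$ is invertible on $U$, and its source and target both satisfy the condition outside $U$. By induction over $P$ it is invertible everywhere.
\end{proof}

\begin{prop}\label{prop:cycle}
For every $U\subseteq\cube n$, the morphism $c$ restricts to equivalences
\[
\cZ(U^\vee)\longrightarrow\cL(U)\longrightarrow\cR(U)\longrightarrow\cZ(U^\vee).
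\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:latch}, $X\in\cL(U)$ if and only if $X|_{[\emptyset,x]}$ is cocartesian for all $x\notin U$. By \eqref{eq:c} this means $c^{-1}X\in\cZ(U^\vee)$. Dually, $X\in\cR(U)$ if and only if $cX\in\cZ(U^\vee)$. The middle equivalence follows since $c^3\cong\Sigma^n$ maps $\cZ(U^\vee)$ onto itself.
\end{proof}

Since $\D$ need not be strong, we require coherent versions of units and counits.

\begin{lem}\label{lem:unit}
Let $U\subseteq\cube n$. Consider the coherent morphisms $(Y\to I)\in\D^{\cube n\times[1]}$ which are invertible on $U$ and satisfy $I\in\cR(U)$. Restriction to $Y$ is an equivalence from the prederivator they span to $\D^{\cube n}$. Dually, restriction to the target is an equivalence on the morphisms which are invertible on $U$ and have source in $\cL(U)$.
\end{lem}
\begin{proof}
Let $Q=(\cube n\times\{0\})\cup(U\times\{1\})$. The slice of $\cube n\times\{0\}\to Q$ over $(x,1)$ has terminal object $(x,0)$. Left Kan extension therefore identifies $\D^{\cube n}$ with the $Q$-diagrams inverting $(x,0)\to(x,1)$ for all $x\in U$. The slice of $Q\to\cube n\times[1]$ under $(x,1)$ is $U_{\ge x}\times\{1\}$. Right Kan extension therefore identifies $\D^Q$ with the morphisms having target in $\cR(U)$. Both equivalences are inverse to restriction, and we compose them.
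\end{proof}

\section{Exchanging subsets for their complements}\label{sec:exchange}

In this section we construct all the equivalences needed for Theorem~\ref{thm:main}.

\begin{thm}[\textbf{Exchange theorem}]\label{thm:exchange}
Let $W\subseteq\cube n$ be a sieve and let $U\subseteq W$ satisfy $U^\vee\subseteq W$. If $W\setminus U$ is convex, then
\[
W\setminus U\sse W\setminus U^\vee.
\]
\end{thm}
\begin{proof}
Put $\overline U=\cube n\setminus U$. Let $\E$ be the prederivator of coherent cofiber sequences $X\to Y\to I$ of $n$-cubes (bicartesian squares with a zero corner) such that
\[
X|_U=0,\qquad(c^{-1}Y)|_U=0,\qquad I\in\cR(U).
\]
By stability, a coherent cofiber sequence is equivalent to the datum of $Y\to I$, and also to the datum of the rotated morphism $\Omega I\to X$.

The first and third conditions say that $Y\to I$ is a morphism as in Lemma~\ref{lem:unit}. The second involves only $Y$. Hence restriction to $Y$ is an equivalence
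\[
\E\simeq c\,\cZ(\overline U)=\cL(\cube n\setminus U^\vee).
\]
By Proposition~\ref{prop:cycle}, the second and third conditions say that $c^{-1}\Omega I\to c^{-1}X$ is invertible on $U$ and has source in $\cL(U)$. The first involves only $X$. Hence, by the dual part of Lemma~\ref{lem:unit}, restriction to $X$ is an equivalence $\E\simeq\cZ(\overline U)$.

We have $I\in\cR(U)\subseteq\cR(W)=\cZ(W)$, so $X$ vanishes outside $W$ if and only if $Y$ does. The two equivalences thus restrict to
\[
\cZ(W\setminus U)\simeq\cZ(W)\cap\cL(\cube n\setminus U^\vee).
\]
The left side is $\D^{W\setminus U}$ by convexity. By Lemma~\ref{lem:latch}, the right side consists of the $Y\in\cZ(W)\simeq\D^W$ such that $Y|_{[\emptyset,x]}$ is cocartesian for all $x\in U^\vee$. These intervals lie in $W$, so Lemma~\ref{lem:latch} for $P=W$ identifies the right side with $\D^{W\setminus U^\vee}$.

We have obtained a zigzag of equivalences given by restriction morphisms. The conditions defining its terms are preserved by exact morphisms, so the zigzag is pseudo-natural in $\D$.
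\end{proof}

\begin{cor}\label{cor:convex}
Every convex $Q\subseteq\cube n$ satisfies $Q\sse Q^\vee$.
\end{cor}
\begin{proof}
Take $W=\cube n$ and $U=\cube n\setminus Q$.
\end{proof}

\begin{cor}\label{cor:selfdual}
If $n\ge1$ and $K\subseteq\cube n$ is a sieve with $K^*=K$, then $K\sse\cube{n-1}$. In particular, $\cube{2m+1}_{\le m}\sse\cube{2m}$ for all $m$.
\end{cor}
\begin{proof}
Both $K$ and the face $K'=\cube{n-1}$ contain exactly one member of each pair $\{x,x^\vee\}$. Hence $U=K'\setminus K$ satisfies $U^\vee=K\setminus K'$. Take $W=K\cup K'$.
\end{proof}

\begin{eg}
Adding to $\cube{2m}_{\le m-1}$ one member of each complementary pair of $m$-element sets gives a self-dual sieve. So at least $2^{\binom{2m}{m}/2}$ sieves in $\cube{2m}$ are strongly stably equivalent to $\cube{2m-1}$.
\end{eg}

\section{Traces of Serre powers}\label{sec:traces}

We now turn to invariants. For a finite poset $P$ let $\Lambda=\Bbbk P$ be its incidence algebra, with $e_y\Lambda e_x=\Bbbk$ for $x\le y$. The Serre functor of $D^b(\Lambda)$ is $S=D\Lambda\otimes^L_\Lambda-$, where $D$ is the linear dual.

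\begin{defn}
For $q\ge1$ the \textbf{$q$-th Serre trace} of $P$ is the graded vector space
\[
\Tr_q(P)=HH_*\big(\Lambda,(D\Lambda)^{\otimes^L_\Lambda q}\big).
\]
\end{defn}

The Serre traces are derived invariants. Indeed, by Rickard \cite{Ric}, derived equivalent finite-dimensional algebras $\Lambda,\Lambda'$ admit an invertible complex of bimodules $M$, and $D\Lambda'\cong M^{-1}\otimes^LD\Lambda\otimes^LM$. The claim follows from the cyclic invariance of Hochschild homology. The cardinality $|P|$ is an invariant as well, being the rank of $K_0$.

\begin{con}\label{con:complex}
Let $P\subseteq\cube n$ be convex. The intervals $[x,y]$ of $P$ are the cells of a cubical subcomplex $X_P$ of $[0,1]^n$. Define a complex of bimodules $\mathcal K$ by letting $e_w\mathcal Ke_v$ be the cellular chain complex of the closed cell $[v,w]$ if $v\subseteq w$, and zero otherwise; $\Lambda$ acts by inclusions of cells. Cells are contractible, so $\mathcal K\to\Lambda$ is a resolution. It is the usual Koszul resolution, with projective terms
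\[
\mathcal K_r=\bigoplus_{x\subseteq y,\ |y\setminus x|=r}\Lambda e_y\otimes e_x\Lambda.
\]
To compute $\Tr_q(P)$, form the cyclic tensor product of $q$ copies of $\mathcal K\otimes_\Lambda D\Lambda$. The space $e_x(D\Lambda)e_y$ is $\Bbbk$ if $x\subseteq y$ and zero otherwise. We thus obtain the quotient $C^q(P)$ of the cellular complex $C_*(X_P)^{\otimes q}$ in which the surviving basis elements are
\[
([x_1,y_1],\ldots,[x_q,y_q])\qquad\text{with }x_i\subseteq y_{i+1}\text{ for all }i\in\mathbb Z/q.
\]
In particular $\Tr_1(P)=H_*(X_P;\Bbbk)$, and $\Tr_q(P)$ vanishes above degree $q\dim X_P$.
\end{con}

A non-discrete chunk is \textbf{inner} if $0<k<l<n$, and \textbf{outer} otherwise.

\begin{prop}\label{prop:inner}
If $P=\cube n_{k\le l}$ is inner, then the top non-zero degree of $\Tr_q(P)$ is $q(l-k)$.
\end{prop}
\begin{proof}
The complex $X_P$ has dimension $d=l-k$. Choose $x\subseteq y$ with $|x|=k-1$ and $|y|=l+1$. The elements strictly between them span the subcomplex
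\[
\{t\in[0,1]^{d+2}\mid\min t=0,\ \max t=1\}.
\]
This is a $d$-sphere, namely the unit sphere of the norm $\max-\min$ on $\mathbb R^{d+2}/\mathbb R(1,\ldots,1)$. Let $z$ be its fundamental cycle. Then $z^{\otimes q}$ is a cycle of top degree in $C^q(P)$, and it is non-zero since its diagonal terms survive.
\end{proof}

For sieves the traces are computed by cyclic versions of the deleted join. For background on deleted joins and Bier spheres see \cite[Ch.~5]{Mat}.

\begin{lem}\label{lem:join}
Let $K$ be a non-empty sieve and $\widetilde C(K)$ its augmented simplicial chain complex, graded by cardinality. Then $\Tr_q(K)$ is the homology of the subcomplex of $\widetilde C(K)^{\otimes q}$ spanned by the $(y_1,\ldots,y_q)$ with $y_i\cap y_{i+1}=\emptyset$ for all $i\in\mathbb Z/q$. In particular, $\Tr_1(K)=\Bbbk[0]$.
\end{lem}
\begin{proof}
In $C^q(K)$ the element $x_i$ ranges over all subsets of $y_i\cap y_{i+1}$. The tuples for which all these intersections are empty span a subcomplex, isomorphic to the one in the statement. Filter the quotient by $\sum|y_i|$. Each graded piece is a sum of complexes, one for each $(y_i)$, having an acyclic tensor factor $\Bbbk\xrightarrow{\pm1}\Bbbk$ for every element of every $y_i\cap y_{i+1}$. So the quotient is acyclic.
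\end{proof}

\begin{prop}\label{prop:outer}
\leavevmode
\begin{enumerate}
\item $\Tr_2(\cube n)=\Bbbk[n]$.
\item Let $K\subsetneq\cube n$ be a non-empty sieve. Then $\Tr_2(K)$ is non-zero in degree $n-1$ if and only if $K^*\subseteq K$, and in this case $\Tr_2(K)=\Bbbk[n-1]$.
\item Let $l\ge1$, $n\ge2l+2$, and let $q$ be even. Then $\Tr_q(\cube n_{\le l})$ has top non-zero degree $ql$ and dimension at least two.
\end{enumerate}
\end{prop}
\begin{proof}
For sieves $F,G$ let $J(F,G)\subseteq\widetilde C(F)\otimes\widetilde C(G)$ be spanned by the disjoint pairs $(y,z)$. Then $J(\cube n,\cube n)$ is the augmented chain complex of the boundary of the $n$-dimensional cross-polytope. Its homology is $\Bbbk[n]$, generated by $\omega=\sum_y\pm(y,y^\vee)$. This proves (i).

For (ii), note that $J(\cube n,K)$ is acyclic: filter by $|z|$ and observe that $y$ ranges over all subsets of the non-empty set $z^\vee$. By symmetry $J(K,\cube n)$ is acyclic. Consider
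\[
M=J(\cube n,K)/J(K,K)\ \subseteq\ M'=J(\cube n,\cube n)/J(K,\cube n).
\]
Then $H_i(M)\cong\Tr_2(K)_{i-1}$, and $H_*(M')=\Bbbk[n]$ is generated by $\omega$. As $M'$ vanishes above degree $n$, we have $H_n(M)\ne0$ if and only if the class of $\omega$ lies in $M$. This says that $y\notin K$ implies $y^\vee\in K$, that is, $K^*\subseteq K$. In this case every $z$ disjoint from some $y\notin K$ lies in $K$, so $M=M'$.

For (iii), choose disjoint sets $x,y$ of cardinality $l+1$. Then $(\partial x\otimes\partial y)^{\otimes q/2}$ and $(\partial y\otimes\partial x)^{\otimes q/2}$ are independent cycles of top degree in the complex of Lemma~\ref{lem:join}.
\end{proof}

\section{Euler characteristics of inner chunks}\label{sec:euler}

The goal of this section is the following result.

\begin{prop}\label{prop:euler}
An inner chunk $P=\cube n_{k\le l}$ is determined up to mirror symmetry by the three numbers $l-k$, $|P|$, and $\chi(X_P)$.
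\end{prop}

This is a statement about coincidences between sums of binomial coefficients. We prove it by passing to real parameters and establishing monotonicity along the level curves of the cardinality.

\begin{notn}
Fix an integer $d\ge1$ and write $x!=\Gamma(x+1)$. For real $a,b\ge1$ put $n=a+b+d$ and
\begin{gather*}
w_r=\frac{n!}{(a+r)!\,(b+d-r)!},\qquad N=\sum_{r=0}^dw_r,\qquad T=\frac{n!}{a!\,b!\,d!},\\
\rho=ab\int_0^1\!\!\int_0^1(s+t-1)_+^d\,s^{a-1}t^{b-1}\,ds\,dt.
\end{gather*}
We regard these as functions of $(a,b)$, and the subscripts $a,b$ denote partial derivatives.
\end{notn}

\begin{lem}\label{lem:chi}
For integers $a,b\ge1$ the chunk $P=\cube n_{a\le n-b}$ has $|P|=N$ and $\chi(X_P)=1+(-1)^dT\rho$. If $d=1$, then $\chi(X_P)=N-T$.
\end{lem}
\begin{proof}
The first claim is clear. There are $n!/((a+i)!(b+j)!(d-i-j)!)$ cells $[x,y]$ with $|x|=a+i$ and $|y^\vee|=b+j$, each of dimension $d-i-j$. This gives the last claim. Since $a\int_0^1(1-s)^is^{a-1}ds=i!\,a!/(a+i)!$, expanding $((1-s)+(1-t)-1)^d$ yields
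\[
\chi(X_P)=T\,ab\int_0^1\!\!\int_0^1(1-s-t)^d\,s^{a-1}t^{b-1}\,ds\,dt.
\]
The triangle $s+t\le1$ contributes $1$ by Dirichlet's integral, and the other triangle contributes $(-1)^dT\rho$.
\end{proof}

For the next two lemmas fix a point with $1\le a<b$, and with it the value of $n$. The digamma function satisfies
\[
\psi(n+1)-\psi(x+1)=(n-x)\kappa(x),\qquad\text{where}\quad\kappa(x)=\sum_{j\ge1}\frac1{(x+j)(n+j)}.
\]
Termwise we see that, for $x\ge0$, the function $\kappa$ is strictly decreasing and log-convex, and $(x+1)\kappa(x)$ is increasing. At our point $T_a=(b+d)\kappa(a)T$ and $T_b=(a+d)\kappa(b)T$ are positive, and
\begin{equation}\label{eq:T}
\frac{T_a}{T_b}=\frac{(b+d)\kappa(a)}{(a+d)\kappa(b)}\le\frac{(b+d)(b+1)}{(a+d)(a+1)}.
\end{equation}

\begin{lem}\label{lem:NT}
We have $N_a/N_b<T_a/T_b$.
\end{lem}
\begin{proof}
For $0\le r\le d$ put $\mu_r=(b+d-r)w_r$ and $\nu_r=(a+d-r)w_{d-r}$. Then
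\begin{equation}\label{eq:N}
N_a=\sum_r\mu_r\kappa(a+r)>0,\qquad N_b=\sum_r\nu_r\kappa(b+r)>0.
\end{equation}
The ratio $\mu_r/\nu_r$ is strictly increasing in $r$, because
\[
\frac{\mu_{r+1}}{\mu_r}=\frac{b+d-r-1}{a+r+1}>\frac{a+d-r-1}{b+r+1}=\frac{\nu_{r+1}}{\nu_r}.
\]
By Chebyshev's inequality, on any range of indices the $\mu$-average of a strictly increasing sequence is therefore at least its $\nu$-average, and strictly larger if there are at least two indices.

Log-convexity gives $\kappa(a+r)/\kappa(a)\le\kappa(b+r)/\kappa(b)$. Applying Chebyshev's inequality to $-\kappa(b+r)$, we obtain
\[
\frac{N_a}{N_b}\le\frac{\kappa(a)}{\kappa(b)}\cdot\frac{\sum\mu_r\kappa(b+r)}{\sum\nu_r\kappa(b+r)}<\frac{\kappa(a)}{\kappa(b)}\cdot\frac{\sum\mu_r}{\sum\nu_r}.
\]
By \eqref{eq:T} it remains to prove $(a+d)\sum\mu_r\le(b+d)\sum\nu_r$. By the definition of $\mu_r$ and $\nu_r$ this is equivalent to
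\[
(a+d)\sum rw_r\ge(b+d)\sum rw_{d-r}.
\]
For $1\le r\le d$ we have $(a+r)w_r=\mu_{r-1}$ and $(b+r)w_{d-r}=\nu_{r-1}=\mu_{d-r}$. In particular $\sum_{r=1}^d\mu_{r-1}=\sum_{r=1}^d\nu_{r-1}$. Using $\frac{a+d}{a+r}\ge\frac{b+d}{b+r}$, and then Chebyshev's inequality for $r/(b+r)$, we find
\[
(a+d)\sum_{r=1}^d\frac{r\mu_{r-1}}{a+r}\ge(b+d)\sum_{r=1}^d\frac{r\mu_{r-1}}{b+r}\ge(b+d)\sum_{r=1}^d\frac{r\nu_{r-1}}{b+r},
\]
which is the required inequality.
\end{proof}

\begin{lem}\label{lem:rho}
If $d\ge2$, then $\rho_a,\rho_b>0$ and $\rho_a/\rho_b\ge T_a/T_b$.
\end{lem}
\begin{proof}
Put $A=a+d$ and $B=b+d$. Substituting $s=1/(1+\xi)$ and $t=1/(1+\eta)$ gives
\[
\rho=\frac{ab}{AB}\,R,\qquad R=\Ex\big[(1-\xi\eta)_+^d\big],
\]
where $(\xi,\eta)$ has density $AB(1+\xi)^{-A-1}(1+\eta)^{-B-1}$ on $(0,\infty)^2$. Equivalently, $\xi=e^{E_1/A}-1$ and $\eta=e^{E_2/B}-1$ for independent standard exponential variables $E_1,E_2$. Differentiating in this description, we get
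\[
AR_a=\Ex[g\,h(\xi)],\qquad BR_b=\Ex[g\,h(\eta)],
\]
where $g=d\,\xi\eta(1-\xi\eta)_+^{d-1}$ and $h(x)=(1+x)\log(1+x)/x$. The function $h$ is increasing and $g$ is symmetric. For $\xi>\eta$ the density at $(\xi,\eta)$ exceeds that at $(\eta,\xi)$, since $A<B$. Pairing these two points shows $AR_a\ge BR_b>0$.

We next bound $\tau=BR_b/R$. We have $\Ex\xi=1/(A-1)$, $\Ex\eta=1/(B-1)$, and $\Ex[\eta h(\eta)]=B/(B-1)^2$. From $g\le d\,\xi\eta$ and $(1-\xi\eta)_+^d\ge1-d\,\xi\eta$ we deduce
\[
BR_b\le\frac{dB}{(A-1)(B-1)^2},\qquad R\ge\frac{(A-1)(B-1)-d}{(A-1)(B-1)}.
\]
As $d\ge2$ and $b\ge1$,
\[
(A-1)(B-1)-d\ge ab+a+1+(d-1)^2-d\ge a(b+1).
\]
Together with $B/(B-1)\le(b+1)/b$ this gives $\tau\le d/(ab)$.

Finally, $A\rho_a/\rho\ge d/a+\tau$ and $B\rho_b/\rho=d/b+\tau$, while
\[
(a+1)\Big(\frac da+\tau\Big)-(b+1)\Big(\frac db+\tau\Big)=(b-a)\Big(\frac d{ab}-\tau\Big)\ge0.
\]
Hence $\rho_a/\rho_b\ge B(b+1)/(A(a+1))$, and we conclude by \eqref{eq:T}.
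\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:euler}]
Write $d=l-k$, $a=k$, $b=n-l$. Mirror symmetry swaps $a$ and $b$, so we may assume $a\le b$. Let $(a',b')\ne(a,b)$, with $1\le a'\le b'$, be a second integer point with the same value $N_0$ of $N$. Formula \eqref{eq:N} holds at all points, so $N$ is strictly increasing in each variable. After relabeling we therefore have $a'<a\le b<b'$.

For $t\in[a',a]$ we have $N(t,b)\le N_0\le N(t,b')$. So there is a unique $y(t)\in[b,b']$ with $N(t,y(t))=N_0$. The function $y$ is smooth with derivative $-N_a/N_b$, and $t<y(t)$ for $t<a$. If $f_b>0$, then the derivative of $f(t,y(t))$ has the sign of $f_a/f_b-N_a/N_b$. By Lemmas~\ref{lem:NT} and~\ref{lem:rho}, $T$ is strictly increasing along the curve, and so is $\rho$ if $d\ge2$. By Lemma~\ref{lem:chi} the Euler characteristics at the two endpoints differ.
\end{proof}

\section{The classification of chunks}\label{sec:class}

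We now combine the exchange theorem with the invariants.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollaries~\ref{cor:convex} and~\ref{cor:selfdual} show that (iii) implies (i); in case (b) the posets are isomorphic. For (i)$\Rightarrow$(ii), evaluate on the derivator of $\mathbb Q$ and pass to compact objects. The resulting equivalence is additive and hence $\mathbb Q$-linear.

Assume (ii), so that $P$ and $P'$ have the same cardinality and the same Serre traces. We may assume $|P|>1$. The first trace then recognizes the type of a chunk. It is $\Bbbk[0]^{|P|}$ for a discrete chunk, and it has top degree $l-k>0$ for an inner chunk (Proposition~\ref{prop:inner}). For an outer chunk it is $\Bbbk[0]$, by Lemma~\ref{lem:join} and the isomorphism $X_{P^\vee}\cong X_P$. In the discrete case we obtain (b). In the inner case the first trace determines $l-k$ and $\chi(X_P)$, and Proposition~\ref{prop:euler} gives (a).

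Suppose that both chunks are outer. The equivalences of Corollary~\ref{cor:convex} are zigzags of restrictions, hence $\Bbbk$-linear over $\Bbbk$. So we may assume $P=\cube n_{\le l}$ and $P'=\cube{n'}_{\le l'}$ with $l,l'\ge1$. By Proposition~\ref{prop:outer} there are two possibilities.

If $\dim\Tr_2(P)\ge2$, then $n\ge2l+2$ and $n'\ge2l'+2$, and the top degree shows $l=l'$. Comparing cardinalities gives $n=n'$.

Otherwise $\Tr_2(P)=\Bbbk[e]$ for some $e$, and both chunks occur in the list
\[
\cube e,\qquad\cube{e+1}_{\le j}\quad(e/2\le j\le e).
\]
The cardinality of $\cube{e+1}_{\le j}$ is strictly increasing in $j$, and it equals $2^e$ exactly when $e=2j$. Hence $P=P'$, or we are in case (c).
\end{proof}

\begin{thm}\label{thm:selfdual}
Let $n\ge1$. For a sieve $K\subseteq\cube n$ the following are equivalent.
\begin{enumerate}
\item $K$ is strongly stably equivalent to $\cube{n-1}$.
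\item $K$ is derived equivalent to $\cube{n-1}$ over some field.
\item $K$ is Alexander self-dual.
\end{enumerate}
\end{thm}
\begin{proof}
By Corollary~\ref{cor:selfdual} only (ii)$\Rightarrow$(iii) remains. Under (ii) we have $|K|=2^{n-1}=|K^*|$ and $\Tr_2(K)=\Bbbk[n-1]$. Proposition~\ref{prop:outer}(ii) gives $K^*\subseteq K$, so $K^*=K$.
\end{proof}

\section{Fractionally Calabi--Yau chunks}\label{sec:CY}

In this section we decide when a power of the Serre equivalence of a chunk is a suspension. For any subposet $u\colon U\to\cube n$, Proposition~\ref{prop:cycle} shows that
\[
S_U=u^*c\,u_!
\]
is an autoequivalence of $\D^U$. For chunks it is the Serre morphism of \cite[\S11]{BG}. Over a field, $c$ is the Serre functor of the cube, as the tensor power of the Serre functor of the $A_2$-quiver. Adjunction and full faithfulness of $u_!$ then show that $S_U$ is the Serre functor of $D^b(\Bbbk U)$.

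\begin{prop}\label{prop:serre}
Let $K\subseteq\cube n$ be a sieve containing $G=K^*$, with inclusion $i\colon G\to K$. There is a natural isomorphism
\[
S_K^2\,i_!\cong\Sigma^{n-1}\,i_!\,S_G^{-1}.
\]
In particular, $S_K^3\cong\Sigma^{n-1}$ if $K$ is self-dual.
\end{prop}
\begin{proof}
Let $u$ and $v$ be the inclusions of $K$ and $G$ in $\cube n$. For $M\in\D^G$ put $X=v_!M$. Lemma~\ref{lem:unit} provides a natural coherent cofiber sequence
\[
u_!u^*cX\longrightarrow cX\longrightarrow Z
\]
with $Z\in\cZ(\cube n\setminus K)=\cZ(G^\vee)$. By Proposition~\ref{prop:cycle}, $cZ\cong v_!M'$ for $M'=v^*cZ$. The cube $c^2X\in\cZ(G^\vee)$ vanishes on $K$, so applying $u^*c$ gives $\Sigma S_K^2i_!M\cong i_!M'$. The cube $c^2u_!u^*cX\in\cZ(K^\vee)$ vanishes on $G$, so applying $v^*c^2$ gives $\Sigma^nM\cong S_GM'$.
\end{proof}

Call $P$ \textbf{periodic} over $\Bbbk$ if there are $q\ge1$ and $p\in\mathbb Z$ with $S^qX\cong\Sigma^pX$ for all $X\in D^b(\Bbbk P)$. We do not require these isomorphisms to be natural. The next lemma uses the familiar bound of the Calabi--Yau dimension by the global dimension; compare \cite{HI}.

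\begin{lem}\label{lem:nonper}
Inner chunks are not periodic, and neither is $\cube n_{\le l}$ for $l\ge1$ and $n\ge2l+2$.
\end{lem}
\begin{proof}
Let $P$ be such a chunk and $d=\dim X_P\ge1$. Suppose that $P$ is periodic, with $q$ even without loss of generality. The resolution $\mathcal K$ has length $d$, so $S^q\Lambda=S^{q-1}D\Lambda$ has no homology above degree $(q-1)d$. Thus $p<qd$.

Moreover, $(D\Lambda)^{\otimes^Lq}\cong\Sigma^pM$ for a bimodule $M$ with $Me_y\cong\Lambda e_y$ for all $y$. Then $e_xMe_y=0$ for $x\subsetneq y$, so $\mathcal K$ shows that $HH_*(\Lambda,M)$ lies in degree zero. Hence $\Tr_q(P)$ is concentrated in degree $p$. But it is non-zero in degree $qd$ by Propositions~\ref{prop:inner} and~\ref{prop:outer}(iii).
\end{proof}

\begin{thm}\label{thm:CY}
The following are equivalent for a chunk $P$.
\begin{enumerate}
\item There are $q\ge1$ and $p$ such that $S_P^q\cong\Sigma^p$ in every stable derivator.
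\item $P$ is periodic over some field.
\item Up to mirror symmetry, $P$ is discrete, a cube $\cube n$, a half cube $\cube{2m+1}_{\le m}$, or $\cube2_{\le1}$.
\end{enumerate}
For the half cubes one has $S^3\cong\Sigma^{2m}$.
\end{thm}
\begin{proof}
By \cite[\S\S11--12]{BG}, mirror chunks have conjugate Serre morphisms, $S\cong\mathrm{id}$ for discrete chunks, $S^3\cong\Sigma^n$ for $\cube n$, and $S^4\cong\Sigma^2$ for $\cube2_{\le1}$. With Proposition~\ref{prop:serre} this proves (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is clear.

By Lemma~\ref{lem:nonper} it remains to show that a periodic $K=\cube n_{\le l}$ with $l<n\le2l$ has $n=2$. Here $G=K^*=\cube n_{\le n-l-1}$ is contained in $K$. Since $i_!$ is fully faithful, Proposition~\ref{prop:serre} shows that $G$ is periodic. As $n\ge2(n-l-1)+2$, Lemma~\ref{lem:nonper} forces $l=n-1$. So $G$ is a point, and Proposition~\ref{prop:serre} provides a non-zero object $Y$ with $S_K^2Y\cong\Sigma^{n-1}Y$.

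Suppose $n\ge3$. Let $X$ be the cube given by the identity of $\Bbbk$ on the edge $\{1\}\subseteq\{1,2\}$ and by zero elsewhere. Then $\mathsf{tfib}(X)$, $X_\emptyset$, and $X_V$ vanish. By \eqref{eq:c} and Proposition~\ref{prop:cycle} this says that $X$, $cX$, and $c^2X$ lie in $\cL(K)$. Hence $S_K^3(X|_K)\cong\Sigma^n(X|_K)$. Comparing degrees of homology, periodicity gives $(n-1)/2=p/q=n/3$, so $n=3$.

For $K=\cube3_{\le2}$, consider the dimension vectors in $K_0$ which are constant on each of the three levels. Since $S$ sends indecomposable projectives to the corresponding injectives, it acts by
\[
(1,1,1)\mapsto(1,0,0),\qquad(0,1,2)\mapsto(3,1,0),\qquad(0,0,1)\mapsto(3,2,1).
\]
Its matrix is therefore
\[
\begin{pmatrix}1&-3&3\\1&-3&2\\1&-2&1\end{pmatrix}.
\]
The characteristic polynomial is $(t-1)(t+1)^2$, while $S+1$ has rank two. So $S$ has infinite order on $K_0$, and $K$ is not periodic.
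\end{proof}

\section{Beyond convexity}

In view of Corollary~\ref{cor:convex} one may ask whether mirror symmetry holds for all subposets of cubes, or at least for all unions of levels. We conclude by showing that it does not.

\begin{thm}\label{thm:counter}
Let $P\subseteq\cube6$ consist of the subsets of cardinality $0$, $2$, or $3$. Then $P$ and $P^\vee\cong P^{\mathrm{op}}$ are not derived equivalent over any field.
\end{thm}
\begin{proof}
Identify $K_0$ with $\mathbb Z^P$ by dimension vectors. Let $C_{yx}=1$ for $x\subseteq y$, and $C_{yx}=0$ otherwise. The Euler form is $\langle v,w\rangle=(C^{-1}v)^Tw$, and $S=C^TC^{-1}$ satisfies $\langle v,w\rangle=\langle w,Sv\rangle$. A derived equivalence with $P^{\mathrm{op}}$, followed by linear duality, would give an automorphism $\phi$ of $K_0$ with $\langle\phi v,\phi w\rangle=\langle w,v\rangle$. Then $\phi S=S^{-1}\phi$, so $\phi$ preserves the lattice $H=\ker(S+S^{-1}-15)$.

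The space $\mathbb R^P$ is the direct sum of the vectors with sum zero on each level and the vectors constant on each level. Both summands are stable under $C$ and $C^T$. On the first, $C$ has block form $\left(\begin{smallmatrix}1&0\\B&1\end{smallmatrix}\right)$. The singular value decomposition of $B$ shows that the eigenvalues of $S+S^{-1}$ there have the form $2-\sigma^2\le2$. On the second summand $C$ and $C^T$ act by
\[
\begin{pmatrix}1&0&0\\1&1&0\\1&3&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&15&20\\0&1&4\\0&0&1\end{pmatrix}.
\]
For $f=(5,1,0)$ and $g=(0,1,1)$ we find $Sf=17f+7g$ and $Sg=-5f-2g$, and the third eigenvalue of $S$ is $1$. Hence $H=\mathbb Zf\oplus\mathbb Zg$. The levels have sizes $1$, $15$, $20$, which gives
\[
\langle f,f\rangle=-35,\qquad\langle f,g\rangle=80,\qquad\langle g,f\rangle=15,\qquad\langle g,g\rangle=-25.
\]
On $H$, the map $\phi$ negates the non-zero skew part of the Euler form, so it has determinant $-1$. It also preserves the quadratic form
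\[
F(s,t)=-\tfrac15\langle sf+tg,sf+tg\rangle=7s^2-19st+5t^2
\]
of discriminant $221=13\cdot17$. Thus $\phi|_H$ is a reflection. In a suitable integral basis it is either diagonal or swaps the two basis vectors. The first case would make the discriminant even. In the second, $F$ becomes $\alpha s^2+\gamma st+\alpha t^2$, and so represents the integers $2\alpha\pm\gamma$, whose product is $-221$. One of them is $\pm1$ or $\pm13$, hence a non-zero square modulo $17$. This is impossible, since $20F=(10t-19s)^2-221s^2$ and $20$ is not a square modulo $17$.
\end{proof}

\begin{thebibliography}{Gro18}
\bibitem[Aok]{Aok} K.~Aoki, \emph{Posets for which Verdier duality holds}, arXiv:2202.05312.
\bibitem[BG]{BG} F.~Beckert and M.~Groth, \emph{Abstract cubical homotopy theory}, arXiv:1803.06022.
\bibitem[Bon]{Bon} A.~I.~Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. 34 (1990).
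\bibitem[Cur]{Cur} J.~Curry, \emph{Dualities between cellular sheaves and cosheaves}, J. Pure Appl. Algebra 222 (2018).
\bibitem[DJW]{DJW} T.~Dyckerhoff, G.~Jasso, and T.~Walde, \emph{Generalised BGP reflection functors via the Grothendieck construction}, Int. Math. Res. Not. (2021).
\bibitem[Gro13]{Gro13} M.~Groth, \emph{Derivators, pointed derivators and stable derivators}, Algebr. Geom. Topol. 13 (2013).
\bibitem[Gro18]{Gro18} M.~Groth, \emph{Revisiting the canonicity of canonical triangulations}, Theory Appl. Categ. 33 (2018).
\bibitem[G\v S]{GS} M.~Groth and J.~\v S\v tov\'\i\v cek, \emph{Tilting theory via stable homotopy theory}, J. Reine Angew. Math. 743 (2018).
\bibitem[HI]{HI} M.~Herschend and O.~Iyama, \emph{$n$-representation-finite algebras and twisted fractionally Calabi--Yau algebras}, Bull. Lond. Math. Soc. 43 (2011).
\bibitem[Lad]{Lad} S.~Ladkani, \emph{On derived equivalences of categories of sheaves over finite posets}, J. Pure Appl. Algebra 212 (2008).
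\bibitem[Mat]{Mat} J.~Matou\v sek, \emph{Using the Borsuk--Ulam theorem}, Springer, 2003.
\bibitem[Ric]{Ric} J.~Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. (2) 43 (1991).
\bibitem[S\'an]{San} \'A.~S\'anchez, \emph{Abstract representation theory via coherent Auslander--Reiten diagrams}, arXiv:2511.02731.
\bibitem[Yan]{Yan} K.~Yanagawa, \emph{Derived category of squarefree modules and local cohomology with monomial ideal support}, J. Math. Soc. Japan 56 (2004).
\end{thebibliography}

\end{document}
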